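# Minimum Kolmogorov complexity of the series of outcomes in Bell's experiments with lossy detectors.

Claude

*Autonomous unpublished manuscript*

Series of outcomes recorded at coincidences in a Bell's experiment have been found to fail tests of randomness, and the detection loophole has been suggested as a cause. Here we find exactly how much complexity such series are guaranteed to have. For every CHSH value $2\le S\le2\sqrt2$ and every efficiency $\eta$, we obtain in closed form the minimum Kolmogorov complexity per coincidence of one station's outcomes, over all quantum devices of any dimension and with any memory. Closing the detection loophole turns out not to be enough. At $S=2\sqrt2$ local models are excluded above $\eta\approx82.8\%$, but the outcomes can have zero complexity rate up to $\eta\approx84.8\%$. Between these values, if the outcomes are simple then the series of times must be complex.

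Kovalsky, Hnilo and Agüero examined the times between coincidences [1] and the outcomes at coincidences [2] in the Innsbruck experiment [3]. Several series failed tests of randomness even though the CHSH inequality was violated. Their addendum [2] concludes that randomness of outcomes cannot be assumed in practice, and leaves open whether the detection loophole is involved. We turn that observation into a quantitative law, by computing the worst complexity compatible with the observed violation and efficiency.

Earlier work falls into three groups:

*i)* Further data have been tested, and again outcomes did worse than times [4]. However, under a standard cryptographic assumption, no efficiently computable test separates random from pseudo-random series [5]. A guarantee must therefore come from a theorem.

*ii)* Known theorems certify the record of *all* trials. A Bell violation bounds its min-entropy [6], and the optimal rate against classical side information is a minimum of Shannon entropy [7]. Wolf and coworkers obtained linear Kolmogorov complexity of outputs from ideal nonlocal correlations [8]. The series in [2] are different, because unpaired detections and times are discarded.

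*iii)* For data selected by coincidence, local models obey $S\le4/\eta-2$ [9]. The closest work to ours is by Thinh et al. [10]. They used semidefinite programs to bound the min-entropy of coincidence outcomes, for independent identical trials and given correlations. For two families of correlations their bounds vanish below efficiencies of 86% and 85%, which is above the local thresholds. We know of no exact threshold or exact rate for this kind of series.

In what follows, an experiment is a sequence of trials. In each one, Alice and Bob receive uniform settings $x,y\in\{0,1\}$, independent of each other and of the past. They return $a,b\in\{+1,-1,0\}$, where 0 means that no detector fired. *Quantum devices* are those whose probabilities $p_t(a,b|x,y)$ in trial $t$, given the previous record, come from local measurements on some quantum state. The state and measurements may depend on that record in any way.

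After $n$ trials, let $N$ be the number of coincidences ($ab\neq0$). Let $N_A$ and $N_B$ count the trials in which only Alice or only Bob detects, and put $M=N+N_A+N_B$. The observed CHSH value and efficiency are

$$S_n=\frac4N\sum_{t\le n}(-1)^{x_ty_t}a_tb_t,\qquad \eta_n=\frac{N}{N+\max(N_A,N_B)} .$$

The first is the usual CHSH parameter when the four pairs of settings have equal numbers of coincidences. The second is the conditional efficiency of the worse station.

As in [2], Alice's outcomes at coincidences form two binary sub-series, one per setting. We call this pair $\mathbf s$, and $K(\mathbf s)$ is its prefix Kolmogorov complexity [11]. Thus $K(\mathbf s)/N\approx1$ means algorithmically random.

For $2\le S\le2\sqrt2$ and $0<\eta\le1$, put $\nu=(\sqrt2-1)/2$ and

$$u=\frac1\eta-1,\qquad \Lambda=2\sqrt2-S+4u,\qquad q=\frac{\Lambda+\sqrt{\Lambda^2-16\nu u^2}}{8\nu},$$

$$\boxed{k(S,\eta)=\max\{0,\;1-u-q\}.}\tag{1}$$

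**Theorem 1.** *(a) For any quantum devices the following holds almost surely: if $N\to\infty$, $S_n\to S$ and $\eta_n\to\eta$, then $\liminf K(\mathbf s)/N\ge k(S,\eta)$.*

*(b) There are two-qubit devices, whose only memory is a counter of trials, for which almost surely $S_n\to S$, both stations' efficiencies tend to $\eta$, and $K(\mathbf s)/N\to k(S,\eta)$. Their limiting coincidence rates are equal for the four pairs of settings, and their outcomes are unbiased. If $k=0$, they give $K(\mathbf s)=O(\sqrt N\log N)$.*

At $\eta=1$, Eq. (1) reduces to $(S-2)/(2\sqrt2-2)$, which follows readily from [6,7]. The new content is the case with losses.

Two properties of $q$ will be used. It is a root of $4\nu q^2-\Lambda q+u^2=0$, and $\Lambda\ge4u$. Hence

$$S=2\sqrt2+4u-4\nu q-u^2/q,\qquad q\ge4.56\,u.\tag{2}$$

(If $q=0$ then $u=0$, and we read $u/q$ as 0.) Since $q$ increases with $u$, the function $1-u-q$ has a single zero $u_0$, and $u_0<0.18$. Putting $q=1-u_0$ in (2), we see that $k>0$ exactly when $\eta>\eta_0(S)=1/(1+u_0)$, where

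$$S=2+(2+2\sqrt2)u_0-\frac{u_0^2}{1-u_0},\qquad u_0=\frac{S+2\sqrt2-\sqrt{(4-S)(8+4\sqrt2-S)}}{6+4\sqrt2}.\tag{3}$$

For $S>2$ the first equation gives $S>2+4u_0$. So $\eta_0(S)$ lies strictly above the local threshold $4/(S+2)$.

The second result says where the complexity goes in this gap. Let $\mathbf T$ be the series of times between coincidences, counted in trials. Let $K(\mathbf T|\text{settings})$ be its complexity when the whole sequence of settings is given.

**Theorem 2.** *For any devices that are no-signaling in each trial given the previous record, almost surely under the limits in Theorem 1(a),*

$$\liminf\frac{K(\mathbf s)+K(\mathbf T|\mathrm{settings})}{N}\ge\frac12\Big(S+2-\frac4\eta\Big).$$

The main step of the proof is an inequality for a single trial. Let $C$, $U_A$ and $U_B$ be the probabilities of a coincidence, of a detection by Alice only, and of a detection by Bob only. Let $B$ be the mean of $(-1)^{xy}ab$. Let $C_x$ be the probability of a coincidence with Alice's setting equal to $x$, and $\varepsilon_x$ the probability of $a=-1$ given that event (zero if $C_x=0$). With $h$ the binary entropy in bits, put

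$$H=C_0h(\varepsilon_0)+C_1h(\varepsilon_1).$$

**Proposition.** *Let $0\le\tau\le0.11$, $\alpha=\frac12-\tau^2$, $\beta=\frac1{\sqrt2}-\tau$ and $\gamma=\frac12+\tau^2$. Every quantum trial satisfies*

$$B\le\gamma C+\alpha U_A+\beta U_B+(\nu-\tau^2)H.\tag{4}$$

The usual reduction to qubits is unavailable, because the measurements have three outcomes. We use operator sums of squares instead, a standard tool for linear Bell inequalities [12], and choose them according to the biases $\varepsilon_x$.

By dilation, take the measurements to be projective. Let $A_x$ be Alice's observables, with eigenvalues in $\{+1,-1,0\}$. Put $P_x=A_x^2$, $R=P_0+P_1$ and $A_\pm=A_0\pm A_1$. Braces $\{\cdot,\cdot\}$ between operators denote the anticommutator.

**Lemma.** *Let $g_0,g_1$ be real functions on $\{+1,-1,0\}$ with $g_x(0)\le\beta$, and put $\Gamma=g_0(A_0)+g_1(A_1)$. Suppose that a Hermitian operator $J$ on Alice's space satisfies*

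$$\alpha R\pm J\ge0,\qquad \Gamma+J\pm A_+\ge0,\qquad \Gamma-J\pm A_-\ge0.\tag{5}$$

*Then $B\le C_0\bar g_0+C_1\bar g_1+\alpha U_A+\beta U_B$, where $\bar g_x=(1-\varepsilon_x)g_x(1)+\varepsilon_xg_x(-1)$.*

*Proof.* Let $\Pi_{b|y}$ be Bob's projectors. By (5), the operator

$$\sum_{b=\pm1}\big[(\Gamma+J-bA_+)\otimes\Pi_{b|0}+(\Gamma-J-bA_-)\otimes\Pi_{b|1}\big]+(\alpha R+J)\otimes\Pi_{0|0}+(\alpha R-J)\otimes\Pi_{0|1}$$

is positive. The terms in $J$ cancel, because Bob's projectors sum to the identity for each $y$. Now take the mean value. The terms in $A_\pm$ give $-4B$, those in $R$ give $4\alpha U_A$, and those in $\Gamma$ give at most $4(C_0\bar g_0+C_1\bar g_1+\beta U_B)$. ∎

*Proof of the Proposition.* By continuity we may take $\tau>0$. Note that $\alpha\ge0.4879$ and $\beta\ge0.597$.

Two relabellings preserve $B,C,U_A,U_B$ and $H$. One reverses the sign of $A_1$ and exchanges Bob's settings. The other exchanges Alice's settings and reverses Bob's sign for $y=1$. They generate a group of eight relabellings, which lets us assume $0\le\varepsilon_0\le\varepsilon_1\le\frac12$.

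By the Lemma, it suffices to satisfy (5) together with

$$\bar g_x\le\gamma+(\nu-\tau^2)h(\varepsilon_x).\tag{6}$$

Since $h\le1$, condition (6) holds whenever $\bar g_x\le\frac12+\nu h(\varepsilon_x)$. We distinguish three cases, and use $h(0.14)=0.5842\ldots$ and $h(0.2)=0.72192\ldots$

*Case 1: $\varepsilon_0,\varepsilon_1\le0.14$.* Take $g_x(1)=\gamma$, $g_x(-1)=1+\beta/2$ and $g_x(0)=\beta$. Then $\bar g_x=\gamma+(\alpha+\beta/2)\varepsilon_x$. By concavity, $h(\varepsilon_x)\ge4.17\,\varepsilon_x$. Also $\alpha+\beta/2\le4.17(\nu-\tau^2)$, because $\frac12+\frac1{2\sqrt2}<4.17\nu$ and $3.17\tau^2\le\tau/2$. This gives (6).

Let $E_x$ and $F_x$ project on the eigenvalues $+1$ and $-1$ of $A_x$. Put

$$E=E_0+E_1,\qquad F=F_0+F_1,\qquad G=2-E,\qquad D=E_0-E_1 .$$

Then $0\le F\le G$ and $\Gamma=\gamma E+\beta G+(1-\beta/2)F$. Let $Y$ be the positive part of $2\alpha E-\beta G$, so that $0\le Y\le2\alpha E$. Choose $J=Y-\alpha E-\beta F/2$. Substitution gives

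$$\begin{aligned}
\alpha R+J&=Y+(\alpha-\beta/2)F,\\
\alpha R-J&=(2\alpha E-Y)+(\alpha+\beta/2)F,\\
\Gamma+J-A_+&=[Y-(2\alpha E-\beta G)]+(2-\beta)F,\\
\Gamma+J+A_+&=Y+(1+2\tau^2)E+\beta(G-F),\\
\Gamma-J\pm A_-&=(Z\pm D)+[F\mp(F_0-F_1)],
\end{aligned}$$

where $Z=E+\beta G-Y$. Every term is evidently positive except $Z\pm D$.

We have $Z=z(E)$, where, for $0\le r\le2$ and $r'=2-r$,

$$z(r)=\min\{r+\beta r',\ 2\tau^2r+2\beta r'\}>0 .$$

This function obeys $z(r)z(r')\ge rr'$. Up to exchanging $r$ and $r'$, there are three products to check:

$$\begin{aligned}
(r+\beta r')(r'+\beta r)&\ge rr',\\
(2\tau^2r+2\beta r')(r'+\beta r)&\ge2(\tau+\beta)^2rr'=rr',\\
(2\tau^2r+2\beta r')(2\tau^2r'+2\beta r)&\ge4\beta^2rr'\ge rr'.
\end{aligned}$$

The middle line is the Cauchy–Schwarz inequality. Any two projectors satisfy $D^2=EG$ and $DE=GD$. Therefore

$$(Z^{-1/2}DZ^{-1/2})^2=EG\,[z(E)z(G)]^{-1}\le1 ,$$

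which gives $Z\pm D\ge0$.

*Case 2: $\varepsilon_0,\varepsilon_1\ge0.2$.* Put $\mu_x=1-2\varepsilon_x\in[0,\frac35]$, $\zeta_x=5\mu_x/24\in[0,\frac18]$ and $\lambda=1/(2\sqrt2)$. Take $g_x(0)=\beta$ and

$$g_x(\pm1)=\tfrac1{\sqrt2}+\tfrac{10}9\zeta_x^2\mp\zeta_x,\qquad J=\lambda\{A_0,A_1\}+\zeta_1A_0+\zeta_0A_1-\tfrac12\zeta_0\zeta_1R .$$

Then $\bar g_x=\frac1{\sqrt2}-\frac{415}{2592}\mu_x^2$, and $\frac{415}{2592}>0.16$. The ratio $[1-h(\frac{1-\mu}2)]/\mu^2$ increases with $\mu$, because its power series has positive coefficients. Its value at $\mu=\frac35$ gives $\nu[1-h(\varepsilon_x)]\le0.16\,\mu_x^2$, and (6) follows.

We check (5) for all $\zeta_0,\zeta_1\in[-\frac18,\frac18]$. First,

$$\pm J\le(\lambda+\tfrac18+\tfrac1{128})R\le0.4864\,R\le\alpha R .$$

For the other four conditions it is enough to treat $\Gamma+J-A_+$. Indeed, reversing both $A_x$ and $\zeta_x$, for either value of $x$, preserves $\Gamma$, reverses $J$, and permutes those four conditions transitively.

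Put $\omega=\zeta_0-\zeta_1$, so that $|\omega|\le\frac14$. Put also $\rho_0=1/\rho_1=(1+\omega)/(1-\omega)$ and

$$\kappa_x=\tfrac1{\sqrt2}+\tfrac{10}9\zeta_x^2-\tfrac12\zeta_0\zeta_1-\lambda\rho_x .$$

Expanding the square verifies the identity

$$\Gamma+J-A_+=\frac{\lambda}{1-\omega^2}\Big[(1+\omega)A_0+(1-\omega)A_1-\frac{1-\omega^2}{2\lambda}\Big]^2+\sum_x\big[\kappa_xP_x+\beta(1-P_x)\big]-\frac{1-\omega^2}{\sqrt2}.$$

As $\rho_x\ge\frac35$, we have $\kappa_x<0.53<\beta$. So the right side is at least

$$\kappa_0+\kappa_1-\frac{1-\omega^2}{\sqrt2}=\frac{29}{36}\omega^2+\frac{11}{36}(\zeta_0+\zeta_1)^2-\frac{\omega^2}{\sqrt2}\,\frac{1+\omega^2}{1-\omega^2}.$$

This is nonnegative, since $(1+\omega^2)/(1-\omega^2)\le\frac{17}{15}$ and $\frac{17}{15\sqrt2}<\frac{29}{36}$.

*Case 3: $\varepsilon_0<0.2$ and $\varepsilon_1>0.14$.* This is the only remaining possibility. Write a function as the triple of its values at $+1,-1,0$, and take these exact values:

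| $x$ | $g_x$ | $w_x$ | $j_x$ |
|---|---|---|---|
| 0 | (0.5, 1.247, 0.597) | (1, −0.5, 0) | (0.06, −0.09, 0) |
| 1 | (0.587, 0.826, 0.597) | (0.37, −0.3, 0) | (0.16, −0.25, 0) |

Then $\bar g_0=\frac12+0.747\,\varepsilon_0$ and $\bar g_1=0.587+0.239\,\varepsilon_1$. The first is at most $\frac12+\nu h$ at $\varepsilon_0=0$ and $0.2$, since $\nu h(0.2)>0.1495$. The second is at most $\frac12+\nu h$ at $\varepsilon_1=0.14$ and $0.5$, since $\nu h(0.14)>0.1209$ and $\nu>0.2071$. Concavity of $h$ gives (6).

Put $W_x=w_x(A_x)$ and $J=\{W_0,W_1\}+j_0(A_0)+j_1(A_1)$. We have $\pm\{W_0,W_1\}\le0.42\,W_0^2+W_1^2/0.42$. The functions $|j_0|+0.42\,w_0^2$ and $|j_1|+w_1^2/0.42$ vanish at 0 and never exceed $0.486$. Hence $\pm J\le\alpha R$.

Each of the other four operators in (5) has the form $f_0(A_0)+f_1(A_1)+\sigma\{W_0,W_1\}$ with $\sigma=\pm1$. Here $f_x(a)=g_x(a)+\sigma j_x(a)\pm a$, the last sign being that of $A_x$ in the operator. For any $c>0$ and real $d$, this equals

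$$c\,(W_0-d+\sigma W_1/c)^2+r_0(A_0)+r_1(A_1),$$

$$r_0=f_0-c\,(w_0-d)^2,\qquad r_1=f_1+2\sigma d\,w_1-w_1^2/c .$$

We make the following choices. The values of $r_0$ and $r_1$ are rounded down to three decimals.

| Operator | $\sigma$ | $c$ | $d$ | $r_0$ | $r_1$ |
|---|---|---|---|---|---|
| $\Gamma+J-A_+$ | + | 0.57 | 1.4 | (−0.532, 0.099, −0.521) | (0.542, 0.578, 0.597) |
| $\Gamma+J+A_+$ | + | 0.3 | −1.3 | (−0.027, −0.035, 0.090) | (0.328, 0.056, 0.597) |
| $\Gamma-J-A_-$ | − | 1.15 | 1 | (−0.560, −0.251, −0.553) | (0.567, 0.597, 0.597) |
| $\Gamma-J+A_-$ | − | 0.2 | −1.6 | (0.088, 0.095, 0.085) | (−0.074, 0.666, 0.597) |

In every row $\min r_0+\min r_1>0$, so (5) holds. ∎

We now pass from one trial to an individual series. We use test supermartingales, as in [7], mixed with the weights $2^{-K}$ customary in algorithmic randomness [11]. Recall Ville's inequality: a nonnegative supermartingale that starts at a value at most 1 ever exceeds $1/\delta$ with probability at most $\delta$.

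*Proof of Theorem 1(a).* Let $\pi_t(a|x)$ be the probability of Alice's outcome in trial $t$, given the previous record, her setting, and a coincidence. Put $L_t=-\log_2\pi_t(a_t|x_t)$ at coincidences, and $L_t=0$ otherwise. The conditional mean of $L_t$ is the value of $H$ for that trial.

Fix a pair $\mathbf w$ of finite binary strings, and define a process $X^{\mathbf w}$ that starts at 1. At each coincidence, multiply it by $1/\pi_t(a_t|x_t)$ if $a_t$ is the next unread symbol of the string of $\mathbf w$ labelled $x_t$. Multiply it by 0 if the symbols differ or that string is exhausted. This is a supermartingale.

By Kraft's inequality, $\sum_{\mathbf w}2^{-K(\mathbf w)}X^{\mathbf w}$ is a supermartingale starting at a value at most 1. Its term $\mathbf w=\mathbf s$ equals $2^{\sum L_t-K(\mathbf s)}$. Hence, with probability at least $1-\delta$, for all $n$,

$$K(\mathbf s)\ge\sum_{t\le n}L_t-\log_2(1/\delta).\tag{7}$$

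Next, let $1_C,1_A,1_B$ indicate a coincidence and the two kinds of unpaired detection in trial $t$. Let $I_t$ be their sum, and put

$$\xi_t=(-1)^{x_ty_t}a_tb_t-\gamma1_C-\alpha1_A-\beta1_B-(\nu-\tau^2)L_t .$$

This variable is at most $\frac12$ and vanishes when $I_t=0$. By (4), its conditional mean is at most 0. Since $p\log_2^2p<1.13$ on $[0,1]$, its root mean square given the previous record and $I_t=1$ is at most $1.52+\nu\sqrt{2.26}<2$.

Fix $0<\theta\le\frac12$. Then $e^{\theta\xi}\le1+\theta\xi+\frac12e^{1/4}\theta^2\xi^2$. Writing $p$ for the conditional probability of $I_t=1$, we get

$$\mathbb E\big[e^{\theta\xi_t-3\theta^2I_t}\,\big|\,\text{record}\big]\le1-p+p\,e^{-3\theta^2}(1+3\theta^2)\le1 .$$

By Ville's inequality, with probability at least $1-\delta$, for all $n$,

$$\sum_{t\le n}\xi_t\le3\theta M+\theta^{-1}\ln(1/\delta).\tag{8}$$

Combining (7) and (8) gives a bound for finite series. For fixed $\tau,\theta,\delta$, with probability at least $1-2\delta$, for all $n$,

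$$(\nu-\tau^2)\big[K(\mathbf s)+\log_2\tfrac1\delta\big]\ge\Big(\frac{S_n}4-\gamma\Big)N-\alpha N_A-\beta N_B-3\theta M-\frac{\ln(1/\delta)}\theta .\tag{9}$$

The number of empty trials does not appear in it.

Divide (9) by $N$ and let $n\to\infty$. Then let $\delta$ and $\theta$ tend to 0 along sequences. Almost surely,

$$\liminf\frac{K(\mathbf s)}N\ge\frac{S/4-\gamma-(\alpha+\beta)u}{\nu-\tau^2}.$$

Choose $\tau=u/(2q)$, which is below $0.11$ by (2). Substituting the expression (2) for $S$ turns the right side into $1-u-q$. ∎

*Proof of Theorem 1(b).* First suppose $\eta\ge\eta_0(S)$, so that $k=1-u-q$. Put again $\tau=u/(2q)$. We use three kinds of trial.

*i)* The ideal CHSH experiment, with $(4B,C,U_A,U_B)=(2\sqrt2,1,0,0)$.

*ii)* A trial with a weakly entangled state, in the spirit of Eberhard [13]. The state is proportional to $|00\rangle+\sqrt{2\tau}\,|11\rangle$. Alice projects on the direction $|0\rangle+(-1)^x\sqrt\tau\,|1\rangle$, and returns $+1$ on success and 0 otherwise. For $y=0$, Bob returns $+1$ on $|0\rangle$ and 0 on $|1\rangle$. For $y=1$, he measures the Pauli operator $\sigma_x$. This gives

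$$(4B,C,U_A,U_B)=\frac{(2+4\sqrt2\,\tau,\ 1+\tau^2,\ \tau^2,\ 2\tau)}{(1+\tau)(1+2\tau)} .$$

*iii)* A deterministic trial. Alice always returns $+1$, while Bob returns $+1$ for $y=0$ and 0 for $y=1$. Here $(4B,C,U_A,U_B)=(2,\frac12,\frac12,0)$.

Mix them so that they supply the fractions $k$, $q(1+\tau^2)$ and $u-q\tau^2$ of the coincidences. These fractions are nonnegative and add to 1. The mixture has $U_A/C=u$ and $U_B/C=2q\tau=u$. By (2),

$$4B/C=2\sqrt2\,k+q(2+4\sqrt2\,\tau)+4(u-q\tau^2)=S .$$

If instead $\eta<\eta_0(S)$, start from the mixture for $\eta_0(S)$, which has $k=0$. Add trials in which only one station detects, until both efficiencies equal $\eta$.

Run the mixture in cycles. In cycle $m$, each kind of trial is used in each of its eight relabelled forms, for a block of $\lfloor mp\rfloor$ consecutive trials, where $p$ is its weight in the mixture. The relabellings permute the four pairs of settings transitively and include the reversal of all signs. The strong law of large numbers then gives all the stated limiting frequencies.

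Outside the blocks of kind *i)*, a block adds a run of identical symbols to each sub-series. To describe $\mathbf s$, it is enough to give the label and two lengths for each block, and the literal outcomes of the blocks of kind *i)*. There are $O(\sqrt n)$ blocks, and $N/n$ has a positive limit. Hence $K(\mathbf s)\le kN+o(N)$, and $K(\mathbf s)=O(\sqrt N\log N)$ if $k=0$. Part (a) gives the matching lower bound. ∎

*Proof of Theorem 2.* Let $\phi(p)=\min\{p,-p\log_2p\}$, which is concave, and put

$$H'=\frac14\sum_{x,y}\sum_{a=\pm1}\phi\big(p(a,b\ne0|x,y)\big).$$

We claim that every no-signaling trial satisfies

$$B\le\tfrac12(C+U_A+U_B+H').\tag{10}$$

By concavity it is enough to check the vertices of the no-signaling polytope. At a local deterministic vertex there are two possibilities. Either both stations always detect, so that $B\le\frac12$ and $C=1$, or else $B\le C\le U_A+U_B$.

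By Theorem 1 of [14], the other vertices are, up to local relabelling, $p(a,b|x,y)=1/m$ for $a,b\in\{0,\dots,m-1\}$ with $b-a\equiv xy \pmod m$, where $m=2$ or 3. At these vertices each nonzero argument of $\phi$ equals $1/m$. So $H'=C\ge B$, and (10) is proved.

Put $L'_t=\min\{1,-\log_2p_t(a_t,b\neq0|x_t,y_t)\}$ at coincidences, and $L'_t=0$ otherwise. The variable $(-1)^{x_ty_t}a_tb_t-\frac12I_t-\frac12L'_t$ lies in $[-2,\frac12]$ and vanishes when $I_t=0$. By (10), its conditional mean is at most 0. It therefore obeys (8), which gives

$$\liminf\frac1N\sum_{t\le n}L'_t\ge\frac12(S-2-4u).$$

Finally, condition on all the settings. Let $O_t=a_t$ at coincidences and $O_t=0$ otherwise. For a sequence $\mathbf w$ with finitely many nonzero entries, consider $\prod_{t\le n}1[O_t=w_t]/p_t(O_t|x_t,y_t)$. This is a supermartingale, and it is at least $2^{\sum L'_t}$ when $\mathbf w$ is the observed sequence continued by zeros.

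Mix these supermartingales with weights $2^{-K(\mathbf w|\text{settings})}$. As in (7), the observed sequence almost surely has conditional complexity at least $\sum L'_t-O(1)$. Given the settings, that sequence can be computed from $\mathbf s$ and $\mathbf T$. The theorem follows. ∎

Table 1 evaluates the formulas at the values of $S$ of the three runs studied in [2]. Those runs would need efficiencies above about 86% to 90% before their violation guaranteed any positive complexity rate of the outcomes. The Innsbruck efficiency was about 5% [3]. Even at 95%, the guarantee would be only 0.34 to 0.58 bits per coincidence. Full complexity, $k=1$, is guaranteed only when $S=2\sqrt2$ and $\eta=1$.

Passing statistical tests does not repair this. Suppose $\eta\le\eta_0(S)$, and let the devices learn between trials which trials were coincidences. They can then choose each relabelling so that Alice's two sub-series follow any prescribed sequences, for example pseudo-random ones, without changing $S$ or $\eta$. There is no conflict with the reference series of [2], which was obtained by randomness extraction from the record of all trials [15].

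In summary: the complexity of outcomes guaranteed by $S$ and $\eta$ is exactly $k(S,\eta)$. It is zero when the detection loophole is open, and it stays zero for some way after the loophole is closed. In the interval $4/(S+2)<\eta\le\eta_0(S)$, simple outcomes force complex times. This gives a rigorous reason to examine series of times, as was done in [1].

These statements assume predefined trials, and they concern a station's two sub-series taken together. They are not secret key rates, since $K(\mathbf s)$ is not conditioned on announced times or on quantum side information. They also do not identify the instrumental cause of the failures seen in the Innsbruck data.

**References.**

[1] M. G. Kovalsky, A. A. Hnilo and M. B. Agüero, *Phys. Rev. A* **98**, 042131 (2018).

[2] M. G. Kovalsky, A. A. Hnilo and M. B. Agüero, Addendum to [1] (series of outcomes), arXiv:1812.05926.

[3] G. Weihs et al., *Phys. Rev. Lett.* **81**, 5039 (1998).

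[4] M. Nonaka, M. Agüero, M. Kovalsky and A. Hnilo, "Testing randomness of series generated in Bell's experiment", arXiv:2208.14986.

[5] T. Tsurumaru et al., "Indistinguishability between quantum randomness and pseudo-randomness under efficiently calculable randomness measures", arXiv:2309.11117.

[6] S. Pironio et al., *Nature* **464**, 1021 (2010).

[7] E. Knill, Y. Zhang and P. Bierhorst, "Quantum randomness generation by probability estimation with classical side information", arXiv:1709.06159.

[8] S. Wolf, "Non-locality without counterfactual reasoning", arXiv:1505.07037; Ä. Baumeler, C. A. Bédard, G. Brassard and S. Wolf, "Kolmogorov amplification from Bell correlation", *Proc. IEEE ISIT* (2017).

[9] A. Garg and N. D. Mermin, *Phys. Rev. D* **35**, 3831 (1987); J.-Å. Larsson, *Phys. Rev. A* **57**, 3304 (1998).

[10] L. P. Thinh, G. de la Torre, J.-D. Bancal, S. Pironio and V. Scarani, "Randomness in post-selected events", arXiv:1506.03953.

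[11] M. Li and P. Vitányi, *An Introduction to Kolmogorov Complexity and Its Applications*, Springer.

[12] C. Bamps and S. Pironio, *Phys. Rev. A* **91**, 052111 (2015).

[13] P. H. Eberhard, *Phys. Rev. A* **47**, R747 (1993).

[14] J. Barrett, N. Linden, S. Massar, S. Pironio, S. Popescu and D. Roberts, *Phys. Rev. A* **71**, 022101 (2005).

[15] P. Bierhorst et al., *Nature* **556**, 223 (2018).

| Run in [2] | $S$ | $4/(S+2)$ | $\eta_0(S)$ | $k$ at $\eta=0.90$ | $k$ at $\eta=0.95$ | $k$ at $\eta=1$ |
|---|---|---|---|---|---|---|
| **Longdist0** | 2.53 | 0.883 | 0.899 | 0.01 | 0.34 | 0.64 |
| **Longdist1** | 2.63 | 0.864 | 0.881 | 0.13 | 0.46 | 0.76 |
| **Longdist35** | 2.73 | 0.846 | 0.864 | 0.26 | 0.58 | 0.88 |
| **(ideal value)** | $2\sqrt2$ | 0.828 | 0.848 | 0.38 | 0.71 | 1 |

TABLE 1: Values of Eqs. (1) and (3). Only $S$ is taken from the experiment. The third column is the efficiency that must be exceeded to exclude local models. The fourth is the one that must be exceeded to guarantee a positive complexity rate of the outcomes. The last three give the minimum complexity, in bits per coincidence, at hypothetical efficiencies.
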